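\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{question}[definition]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Invariant measures without eigenvalues]{How simple can an invariant measure without eigenvalues be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of Steenbeck's theorem that an invertible operator on a
separable complex Hilbert space can preserve a non-trivial probability measure while
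having no eigenvalues. The operator is the shift on a weighted \(\ell^2\)-space of
arrays obeying one averaging identity, and the measure comes from the
double-or-nothing martingale. A variant gives a measure with finite moments of all
orders \(p<2\), so the exponent \(2\) in a theorem of Flytzanis cannot be lowered.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let \(T\) be a bounded linear operator on a separable complex Hilbert space \(\cH\).
A Borel probability measure \(\varrho\) on \(\cH\) is \emph{\(T\)-invariant} if
\(\varrho(T^{-1}B)=\varrho(B)\) for all Borel sets \(B\), and \emph{non-trivial} if
\(\varrho\neq\delta_0\). Unimodular eigenvalues are the obvious source of such measures:
if \(Tx=\lambda x\) with \(x\neq0\) and \(|\lambda|=1\), the uniform distribution on the
circle \(\{\zeta x:|\zeta|=1\}\) is invariant. The problem of whether eigenvalues are
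also necessary goes back to Flytzanis \cite{Fly95}.

\begin{question}[{\cite[Question 8.3]{GMM21}, \cite[Question 8.6]{GL23}}]\label{q:main}
Can an operator on a separable complex Hilbert space preserve a non-trivial probability
measure without having any eigenvalue?
\end{question}

This is impossible for measures with a second moment.

\begin{theorem}[{\cite{Fly95}, \cite[Lemma 4.4]{GL23}}]\label{thm:flytzanis}
If \(\varrho\) is \(T\)-invariant and \(\int\|x\|^2\dd\varrho(x)<\infty\), then
\(\varrho\) is carried by the closed linear span of the eigenvectors of \(T\) with
eigenvalues of modulus one.
\end{theorem}

Steenbeck recently showed that the answer to Question~\ref{q:main} is nevertheless yes.
The purpose of this note is to give a short, self-contained proof of his result.

\begin{theorem}[{\cite[Theorem 1.3]{Ste26}}]\label{thm:main}
On some separable complex Hilbert space \(\cH\) there is a bounded linear operator \(T\),
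with bounded inverse and without eigenvalues, that preserves a Borel probability measure
\(\varrho\neq\delta_0\).
\end{theorem}

The method also shows that no smaller exponent will do in
Theorem~\ref{thm:flytzanis}. To our knowledge this is new.

\begin{theorem}\label{thm:moments}
In Theorem~\ref{thm:main} one can arrange that
\(\int\|x\|^p\dd\varrho(x)<\infty\) for all \(0<p<2\) simultaneously.
\end{theorem}

We take the general plan from \cite{Ste26}: let a bilateral shift act on a space that
contains almost every path of a stationary process but none of the formal eigenvectors.
Weighted shifts were used earlier to model measure-preserving systems by Glasner and
Weiss \cite{GW15}. Steenbeck carries out the plan with operator-valued weights on
sequences in a Sobolev space. The weights are built from hat functions, which are shown
to satisfy a lower frame-type estimate and are then placed greedily along an irrational
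rotation. Zhao \cite{Zha26} has since used Steenbeck's shift to obtain frequently
hypercyclic operators without eigenvalues, and has also constructed universal operators
and entire groups with empty point spectrum. In these examples of Zhao, every non-trivial
invariant measure has infinite first moment.

Our simplification is to use a fixed scalar weight and to remove the eigenvectors by
\emph{passing to a closed invariant subspace}, defined by a three-term linear identity.
The triangle inequality then excludes eigenvalues, and the measure is given by an explicit
formula. The martingale behind this formula is classical, as is the Rudin--Shapiro
recursion \cite{Rud59} used for Theorem~\ref{thm:moments}. A separate result of
\cite{Ste26}, on approximate point spectrum, is neither needed nor revisited here.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. The complementary
Theorem~\ref{thm:moments} is proved afterwards, in Section~\ref{sec:moments}.

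\subsection*{Outlook}
Both constructions rely on periodic patterns modulo powers of two. We leave open whether
the measure in Theorem~\ref{thm:moments} can be chosen to be mixing.

\section{Proofs}

\subsection{The double-or-nothing construction}\label{sec:main}

A gambler who repeatedly stakes everything on a fair coin keeps a constant expected
fortune, yet is almost surely ruined. We build a space in which the first phenomenon
rules out eigenvectors, while the second provides a random vector of finite norm.

\begin{definition}\label{def:space}
For an array \(x=(x_n(k))_{n\geq0,\,k\in\Z}\) of complex numbers, put
\begin{equation}\label{eq:norm}
  \|x\|^2:=\sum_{n\geq0}\sum_{k\in\Z}w_k\,|x_n(k)|^2,
  \qquad w_k:=(1+|k|)^{-6}.
\end{equation}
Let \(\cH\) be the space of arrays with \(\|x\|<\infty\) that satisfy
\begin{equation}\label{eq:average}
  x_n(k)=\frac{x_{n+1}(k)+x_{n+1}(k+2^n)}{2},
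  \qquad n\geq0,\ k\in\Z,
\end{equation}
and let \(T\) be the shift \((Tx)_n(k):=x_n(k+1)\).
\end{definition}

Each equation in \eqref{eq:average} involves only three coordinates. Thus \(\cH\) is a
closed subspace of a weighted \(\ell^2\)-space, and hence a separable complex Hilbert
space. Shifting in either direction preserves \eqref{eq:average}, and
\(w_{k\pm1}\leq2^6w_k\). So \(T\) is a bijection of \(\cH\) with \(\|T^{\pm1}\|\leq8\).

\begin{lemma}\label{lem:eigen}
The operator \(T\) has no eigenvalues on \(\cH\).
\end{lemma}

\begin{proof}
Suppose that \(Tx=\lambda x\) with \(0\neq x\in\cH\). Then \(\lambda\neq0\) and
\(x_n(k)=\lambda^kc_n\), where \(c_n:=x_n(0)\). Therefore
\[
  0<\|x\|^2=\Big(\sum_{k\in\Z}w_k|\lambda|^{2k}\Big)\Big(\sum_{n\geq0}|c_n|^2\Big)<\infty .
\]
Since \(w_k\) decays only polynomially, finiteness of the first factor forces
\(|\lambda|=1\). Now \eqref{eq:average} gives
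\[
  |c_n|=\tfrac12\,|1+\lambda^{2^n}|\,|c_{n+1}|\leq|c_{n+1}| .
\]
A non-decreasing sequence \((|c_n|)\) can be square-summable only if it vanishes. Hence
\(x=0\), a contradiction.
\end{proof}

\begin{lemma}\label{lem:measure}
There is a \(T\)-invariant Borel probability measure \(\varrho\) on \(\cH\) with
\(\varrho(\{0\})=0\).
\end{lemma}

\begin{proof}
Let \(\Z_2\) be the compact group of \(2\)-adic integers and \(m\) its Haar probability
measure, so that each residue class modulo \(2^n\) has measure \(2^{-n}\). For
\(\theta\in\Z_2\) define an array \(X(\theta)\) by
\[
  X(\theta)_n(k):=
  \begin{cases}
    2^n, & \text{if }\theta+k\equiv0\pmod{2^n},\\
    0,   & \text{otherwise.}
  \end{cases}
\]
If \(2^n\) divides \(\theta+k\), then \(2^{n+1}\) divides exactly one of \(\theta+k\) and
\(\theta+k+2^n\). Otherwise it divides neither. Hence \(X(\theta)\) satisfies
\eqref{eq:average}. Moreover, \(X(\theta)_0(k)=1\) for all \(k\), and
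\begin{equation}\label{eq:equivariance}
  TX(\theta)=X(\theta+1).
\end{equation}
Applying the inequality \((\sum_j a_j)^{1/4}\leq\sum_j a_j^{1/4}\), valid for
\(a_j\geq0\), to the sum \eqref{eq:norm}, we get
\[
  \int\|X(\theta)\|^{1/2}\dd m(\theta)
  \leq\sum_{n,k}w_k^{1/4}\,2^{n/2}\,2^{-n}
  =\sum_{n\geq0}2^{-n/2}\sum_{k\in\Z}(1+|k|)^{-3/2}<\infty .
\]
So \(X(\theta)\in\cH\setminus\{0\}\) for \(m\)-almost every \(\theta\).

For each \(y\in\cH\), the function \(\theta\mapsto\|X(\theta)-y\|^2\) is a countable sum
of non-negative continuous functions. As \(\cH\) is separable, \(X\) is therefore a Borel
map into \(\cH\) on the Borel set \(\{\|X\|<\infty\}\) of full measure. Let \(\varrho\) be
its law. Then \(\varrho(\{0\})=0\), and \(\varrho\) is \(T\)-invariant by
\eqref{eq:equivariance}, because \(m\) is invariant under \(\theta\mapsto\theta+1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
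Take \(\cH\) and \(T\) from Definition~\ref{def:space}, and apply Lemmas~\ref{lem:eigen}
and~\ref{lem:measure}.
\end{proof}

\subsection{Invariant measures with all moments below two}\label{sec:moments}

Above, a non-zero entry in row \(n\) has probability \(2^{-n}\) and size \(2^n\). Allowing
signs reduces the size to order \(2^{n/2}\). We use the Krylov--Bogolyubov theorem: every
continuous self-map of a non-empty compact metrizable space has an invariant Borel
probability measure \cite[Corollary 6.9.1]{Wal82}.

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Modify Definition~\ref{def:space} by taking entries \(x_n(k)=(u_n(k),v_n(k))\) in
Euclidean \(\C^2\), and by replacing \eqref{eq:average} with the Rudin--Shapiro relations
\begin{equation}\label{eq:RS}
  u_n(k)=\frac{u_{n+1}(k)+v_{n+1}(k+2^n)}{\sqrt2},
  \qquad
  v_n(k)=\frac{u_{n+1}(k)-v_{n+1}(k+2^n)}{\sqrt2}.
\end{equation}
As before, this gives a separable complex Hilbert space \(\cH'\) on which the shift \(T\)
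is bounded and boundedly invertible. Also as before, an eigenvector has the form
\(x_n(k)=\lambda^kc_n\) with \(|\lambda|=1\), \(c_n\in\C^2\) and
\(\sum_n|c_n|^2<\infty\). By \eqref{eq:RS} and the parallelogram law,
\(|c_n|=|c_{n+1}|\) for all \(n\). So all \(c_n\) vanish, and \(T\) has no eigenvalues.

Let \(R_n\) be the set of rows \((u,v)\colon\Z\to\R^2\) such that
\(|u|=|v|=2^{n/2}\mathbf 1_C\) for some residue class \(C\subseteq\Z\) modulo \(2^n\).
This set is non-empty, shift-invariant, and compact under pointwise convergence. If row
\(n+1\) lies in \(R_{n+1}\), with class \(C\), then the two terms in each numerator of
\eqref{eq:RS} are supported on \(C\) and \(C-2^n\), respectively. These sets are disjoint,
and their union is a class modulo \(2^n\). Hence \eqref{eq:RS} defines a continuous map
\(R_{n+1}\to R_n\).

Let \(K\) be the set of arrays in \(\prod_nR_n\) satisfying \eqref{eq:RS}. As an inverse
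limit of non-empty compact metrizable spaces, \(K\) is non-empty, compact and metrizable.
The shift maps \(K\) continuously onto itself, so it preserves a Borel probability measure
\(\mu\) on \(K\).

For fixed \(n\), the events \(\{x_n(k)\neq0\}\), \(k\in\Z\), all have the same
probability, and any \(2^n\) consecutive ones partition \(K\). Thus
\(|x_n(k)|=2^{(n+1)/2}\) with probability \(2^{-n}\), and \(x_n(k)=0\) otherwise. For
\(1\leq p<2\), subadditivity of \(t\mapsto t^{p/2}\) yields
\[
  \int\|x\|^p\dd\mu(x)
  \leq\sum_{n\geq0}2^{(n+1)p/2-n}\sum_{k\in\Z}(1+|k|)^{-3p}<\infty ,
\]
and smaller exponents follow by Jensen's inequality. In particular,
\(\mu(K\cap\cH')=1\). The inclusion of \(K\cap\cH'\) into \(\cH'\) is Borel by the
argument in Lemma~\ref{lem:measure}, and \(0\notin K\). The image of \(\mu\) is therefore
a non-trivial \(T\)-invariant measure on \(\cH'\) with the required moments.
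\end{proof}

\subsection*{Disclosure of AI use}
The constructions, proofs and text of this note were produced by an AI system.

\begin{thebibliography}{GMM21}

\bibitem[Fly95]{Fly95}
E.~Flytzanis,
\emph{Unimodular eigenvalues and invariant measures for linear operators},
Monatsh. Math. \textbf{119} (1995), 267--273.

\bibitem[GL23]{GL23}
S.~Grivaux and A.~L\'opez-Mart\'inez,
\emph{Recurrence properties for linear dynamical systems: an approach via invariant measures},
J. Math. Pures Appl. \textbf{169} (2023), 155--188.

\bibitem[GMM21]{GMM21}
S.~Grivaux, \'E.~Matheron and Q.~Menet,
\emph{Linear dynamical systems on Hilbert spaces: typical properties and explicit examples},
Mem. Amer. Math. Soc. \textbf{269} (2021), no.~1315.

\bibitem[GW15]{GW15}
E.~Glasner and B.~Weiss,
\emph{A universal hypercyclic representation},
J. Funct. Anal. \textbf{268} (2015), 3478--3491.

\bibitem[Rud59]{Rud59}
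W.~Rudin,
\emph{Some theorems on Fourier coefficients},
Proc. Amer. Math. Soc. \textbf{10} (1959), 855--859.

\bibitem[Ste26]{Ste26}
Y.~Steenbeck,
\emph{Can one feel the existence of a non-trivial invariant measure?},
arXiv preprint, September 2026.

\bibitem[Wal82]{Wal82}
P.~Walters,
\emph{An Introduction to Ergodic Theory},
Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem[Zha26]{Zha26}
G.~Zhao,
\emph{Stochastic operator algebras: intrinsic cumulant geometry},
arXiv:2606.29292, revised version, 2026.

\end{thebibliography}

\end{document}
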